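# A short proof that the reflection map of a formal CR mapping converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mir proved that a formal map with nonzero Jacobian, from a minimal real-analytic generic submanifold of $\mathbb C^n$ into a real-algebraic one, has a convergent reflection map. We give a short, self-contained proof that uses neither Artin's approximation theorem nor reflection identities. It does not use the algebraicity of the target either, so it proves the theorem for all real-analytic generic targets, in every codimension.

## 1. Introduction

Let $M,M'\subset\mathbb C^n$ be real-analytic generic submanifolds through $0$, both of CR dimension $N\ge1$ and codimension $c\ge1$. Split the target coordinates as $\zeta=(\zeta',\zeta^*)\in\mathbb C^N\times\mathbb C^c$ so that
$$M'=\{\bar\zeta^*=\Theta(\zeta,\bar\zeta')\},$$
with $\Theta$ holomorphic near $0$ and $\Theta(0)=0$. (In [Mi02], $\Theta$ is called $\bar\Phi'$.)

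**Theorem.** *Let $f:(\mathbb C^n,0)\to(\mathbb C^n,0)$ be a formal holomorphic map sending $M$ into $M'$, whose Jacobian determinant $J_f$ is not the zero series. If $M$ is minimal at $0$, then the reflection map*
$$R(z,\theta)=\Theta(f(z),\theta),\qquad (z,\theta)\in\mathbb C^n\times\mathbb C^N,$$
*is convergent.*

### Previous results

For real-algebraic $M'$ this is the main theorem of Mir [Mi02]. His proof uses field-theoretic results from earlier papers to obtain polynomial reflection identities. It extends these identities to all derivatives and shows that nontrivial ones survive on every Segre set. It then propagates convergence by Artin's approximation theorem [Ar], and concludes with the Segre-set criterion for minimality [BER99].

For real-analytic $M'$ the following results are known.

* Mir [Mi00] proved the Theorem for invertible maps between hypersurfaces.
* Baouendi, Mir and Rothschild [BMR, Theorem 2.6] proved convergence of $R$ in any codimension when $f$ has generic full rank between the Segre varieties at $0$. Merker [Me] proved a related theorem. Both proofs use Artin's theorem along iterated Segre maps.
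* Sunyé [Su] proved the Theorem for hypersurfaces. In any codimension he proved that $f$ converges if $M'$ is also holomorphically nondegenerate. His paper uses mapping identities of Juhlin and the theorems of Artin and Gabrielov.

The rank hypothesis of [BMR] does not follow from $J_f\not\equiv0$. It fails for $f=(z_1,z_2z_3,z_3)$, which sends $\operatorname{Im}z_3=|z_1|^2+|z_2z_3|^2$ into $\operatorname{Im}\zeta_3=|\zeta_1|^2+|\zeta_2|^2$.

Convergence theorems with no rank hypothesis on $f$ are due to Meylan, Mir and Zaitsev [MMZ] for algebraic targets, and to Lamel and Mir [LM17, LM18] for analytic targets.

### What is new

The main contribution is the proof. We show that a series in one variable converges if it is killed by every derivation that kills convergent series and obeys the chain rule. Applying such a derivation to the mapping equation gives two terms whose sum is zero. The vanishing of the first term propagates along one family of Segre varieties, and the vanishing of the second propagates along the other. By minimality both vanish along enough curves, and this forces $R$ to converge.

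We need no formulas for derivatives of $f$ and no nondegeneracy on the intermediate Segre sets. The hypothesis on $J_f$ enters only in the last step.

All the lemmas are proved below from the implicit function theorem, Cauchy's estimates, Baire's theorem and linear algebra. The only fact quoted from CR geometry is the standard equivalence of minimality and finite type for real-analytic $M$ [BER99, §1.5], which [Mi02] also takes for granted.

I have not found the Theorem stated in the literature for non-algebraic targets of codimension $c>1$. I do not claim that this case is beyond the methods of [LM18].

**Borrowed ideas.** Propagation along chains of Segre varieties is due to Baouendi, Ebenfelt and Rothschild [BER99, BER00]. We describe the chains by flows, as in [Me]. The idea that a divergent map has infinitesimal deformations is central to [LM17]. Lemmas 1 and 2 are classical. Lemma 3 is a one-variable analytic form of Néron desingularization, and the rescaling in Lemmas 3 and 5 is that of Tougeron's implicit function theorem; see [Ro] for both. The first half of the proof of Lemma 5 is Krener's argument [Kr].

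## 2. Power series

We write $\mathbb C[[x]]$ and $\mathbb C\{x\}$ for the rings of formal and convergent series. Ranks of matrices of series are taken over the field of fractions.

**Lemma 1.** *Let $\psi:(\mathbb C^k,0)\to(\mathbb C^l,0)$ be a formal map whose Jacobian matrix has rank $l$. If a formal series $S$ satisfies $S\circ\psi=0$, then $S=0$.*

*Proof.* Otherwise take a nonzero such $S$ of least order. It is not constant. By the chain rule and the rank hypothesis, $(\partial_iS)\circ\psi=0$ for all $i$. Some $\partial_iS$ is nonzero and has smaller order, a contradiction. ∎

**Lemma 2.** *Let $h\in\mathbb C[[x_1,\dots,x_l]]$. If $h(ta)\in\mathbb C\{t\}$ for all $a$ in a nonempty open set $\Omega\subset\mathbb C^l$, then $h$ converges.*

*Proof.* Let $h_k$ be the homogeneous part of $h$ of degree $k$. The closed sets $\{a:|h_k(a)|\le C^k\text{ for all }k\ge1\}$, for $C=1,2,\dots$, cover $\Omega$. By Baire's theorem one of them contains a closed polydisc, with centre $a^0$ and radius $\varepsilon>0$. For $|\alpha|=k\ge1$, the coefficient of $x^\alpha$ in $h$ is $\partial^\alpha h_k(a^0)/\alpha!$. By Cauchy's estimates its modulus is at most $(C/\varepsilon)^k$. ∎

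Throughout, $t$ is a single variable, $\mathfrak m=t\,\mathbb C[[t]]$, and $K=\mathbb C[[t]][1/t]$ is the field of formal Laurent series. For $u\in\mathfrak m^k$ put
$$\mathcal O_u=\{\phi(t,u(t)):\phi\in\mathbb C\{t,U_1,\dots,U_k\}\}\subset\mathbb C[[t]].$$
Call $u$ *independent* if the only convergent $\phi$ with $\phi(t,u)=0$ is $\phi=0$.

**Lemma 3.** *Every finite subset of $\mathbb C[[t]]$ lies in $\mathcal O_u$ for some independent $u$.*

*Proof.* The set certainly lies in some $\mathcal O_u$. Choose such a $u\in\mathfrak m^k$ with $k\ge0$ minimal, and suppose that $g(t,u)=0$ with $g\ne0$ convergent.

Since $g(t,u+V)\neq0$ in $\mathbb C[[t,V]]$, some derivative $\partial_U^\alpha g(t,u)$ is nonzero. Replacing $g$ by a suitable derivative, we may therefore assume that $g(t,u)=0$ and that the gradient $g_U(t,u)$ is nonzero. Let $\ell$ be the least order in $t$ of an entry of this gradient. After renumbering, it is attained by the $k$-th entry.

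Write $u=p+t^{\ell+1}v$, with $p$ polynomial and $v\in\mathfrak m^k$. Taylor's formula at $u$ gives
$$g(t,p+t^{\ell+1}V)\equiv t^{\ell+1}g_U(t,u)\,(V-v)\pmod{t^{2\ell+2}}.$$
Hence $H(t,V)=t^{-2\ell-1}g(t,p+t^{\ell+1}V)$ is a convergent power series with $H(t,v)=0$ and $H_{V_k}(0,0)\ne0$. By the implicit function theorem, $v_k$ is a convergent series in $t,v_1,\dots,v_{k-1}$. Thus $\mathcal O_u\subset\mathcal O_{(v_1,\dots,v_{k-1})}$, contradicting the minimality of $k$. ∎

Call a map $\delta:\mathbb C[[t]]\to K$ an *analytic derivation* if
$$\delta\big(g(t,y)\big)=\sum_{i=1}^k g_{Y_i}(t,y)\,\delta y_i\tag{1}$$
for all $k\ge0$, $g\in\mathbb C\{t,Y_1,\dots,Y_k\}$ and $y\in\mathfrak m^k$. The case $k=0$ says that $\delta$ kills $\mathbb C\{t\}$. Taking $g$ polynomial shows that $\delta$ is additive and obeys Leibniz's rule. No continuity is assumed.

**Lemma 4.** *If $h\in\mathbb C[[t]]$ is killed by every analytic derivation, then $h$ converges.*

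*Proof.* Form the $K$-vector space with one basis symbol $[y]$ for each $y\in\mathbb C[[t]]$. Analytic derivations are exactly the linear forms on this space that kill all the vectors
$$[g(t,y)]-\sum_i g_{Y_i}(t,y)\,[y_i].\tag{2}$$
All these forms kill $[h]$, so $[h]$ is a linear combination of finitely many vectors (2). By Lemma 3 there is an independent $u$ such that $\mathcal O_u$ contains $h$ and all the series $g(t,y)$, $y_i$ in those finitely many vectors.

By independence, $[\phi(t,u)]\mapsto\phi_{U_j}(t,u)$ defines a linear form on the span of the symbols of elements of $\mathcal O_u$. By the ordinary chain rule it kills our finitely many vectors, so it kills $[h]$. Writing $h=\phi(t,u)$, we get $\phi_{U_j}(t,u)=0$ for all $j$. By independence again, $\phi_{U_j}=0$ for all $j$. So $h=\phi(t,0)$ converges. ∎

If $x$ is a tuple of further variables, let $\delta$ act on the coefficient of each monomial $x^\alpha$. This gives a derivation $\delta:\mathbb C[[t,x]]\to K[[x]]$, and the chain rule persists:
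$$\delta\big(g(y)\big)=g_Y(y)\,\delta y\qquad\text{for }g\in\mathbb C\{Y\},\ y\in\mathbb C[[t,x]]^k,\ y(0,0)=0.\tag{3}$$
Indeed, put $y^0=y(t,0)$ and $\eta=y-y^0$. Then $g(y)=\sum_\beta\partial^\beta g(y^0)\,\eta^\beta/\beta!$, and only finitely many terms contribute to each $x^\alpha$. Applying (1) and Leibniz's rule termwise gives $g_Y(y)\,\delta y^0+g_Y(y)\,\delta\eta$, which is (3).

## 3. Minimality and arcs

Let $\rho(z,\bar z)=0$ be defining equations of $M$, and let
$$\mathcal M=\{(z,w)\in(\mathbb C^{2n},0):\rho(z,w)=0\}$$
be its complexification, of dimension $d=n+N$. Since $M$ is generic, we can split $z=(z',z^*)$ and $w=(w',w^*)$ in $\mathbb C^N\times\mathbb C^c$ so that both $(z,w')$ and $(z',w)$ are coordinate systems on $\mathcal M$. We use the first to identify $(\mathcal M,0)$ with $(\mathbb C^d,0)$.

By the *Segre fields* we mean the fields $\partial/\partial w'_j$ of the first system and the fields $\partial/\partial z'_j$ of the second. The flow $e^{sX}$ of a Segre field $X$ preserves $z$ in the first case and $w$ in the second.

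These fields are the complexifications of bases of the $(0,1)$ and $(1,0)$ vector fields of $M$. Thus minimality of $M$ at $0$, that is, finite type, means that the Segre fields and their iterated brackets span $T_0\mathcal M$. They then span at all nearby points too.

An *arc* is a holomorphic germ $\gamma:(\mathbb C,0)\to(\mathcal M,0)$. A *move* replaces $\gamma(t)$ by $e^{\sigma(t)X}\gamma(t)$, where $X$ is a Segre field and $\sigma\in t\,\mathbb C\{t\}$. An arc is *reachable* if it is obtained from the zero arc by finitely many moves.

**Lemma 5.** *If $M$ is minimal at $0$, there is an integer $m\geq1$ such that every arc $\gamma(t)=O(t^m)$ is reachable.*

*Proof.* We first choose Segre fields $X_1,\dots,X_d$ so that each map
$$\Gamma_k(s_1,\dots,s_k)=e^{s_kX_k}\cdots e^{s_1X_1}(0)$$
has generic rank $k$ near $0$. Suppose this is done for some $k$ with $0\le k<d$. Near some small parameter value, $\Gamma_k$ parametrizes a $k$-dimensional submanifold $\Sigma$. If all Segre fields were tangent to $\Sigma$, their brackets would be too, which is impossible. So some Segre field $X_{k+1}$ fails to be tangent to $\Sigma$ at a point $\Gamma_k(s)$. Then $\Gamma_{k+1}$ has rank $k+1$ at $(s,0)$.

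Put $\varphi_s=e^{s_dX_d}\cdots e^{s_1X_1}$. Choose $a\in\mathbb C^d$ such that the Jacobian determinant of $\Gamma_d$ does not vanish identically on the line $s=ta$. Then
$$\Psi(t,x):=\varphi_{ta}^{-1}\big(\varphi_{ta+x}(0)\big)=A(t)x+O(|x|^2),\qquad\det A\not\equiv0.$$
Choose $\ell\geq0$ so that $B(t)=t^\ell A(t)^{-1}$ is holomorphic. Then
$$\Psi\big(t,t^\ell B(t)v\big)=t^{2\ell}\Lambda(t,v),$$
where $\Lambda(t,v)=v+O(|v|^2)$ is holomorphic.

Let $m=2\ell+1$. If $\gamma=O(t^m)$, the implicit function theorem gives a holomorphic $v(t)$ with $v(0)=0$ and $\Lambda(t,v(t))=t^{-2\ell}\gamma(t)$. With $x(t)=t^\ell B(t)v(t)$ we get $\gamma(t)=\varphi_{ta}^{-1}(\varphi_{ta+x(t)}(0))$. So $\gamma$ is reached in $2d$ moves. ∎

## 4. Proof of the Theorem

Regard $F=f(z)$ and $G=(G',G^*)=\bar f(w)$ as formal maps on $(\mathcal M,0)$, where $\bar f$ is $f$ with its coefficients conjugated. Put $r(\zeta,\omega)=\Theta(\zeta,\omega')-\omega^*$. That $f$ sends $M$ into $M'$ means
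$$r(F,G)=0,\qquad\text{that is,}\qquad G^*=\Theta(F,G').\tag{4}$$

Fix an analytic derivation $\delta$. A *family* is a holomorphic germ $P(t,x):(\mathbb C\times\mathbb C^k,0)\to(\mathcal M,0)$, for any $k$. Its *centre* is the arc $P(t,0)$. Write $F_P=F\circ P$ and $G_P=G\circ P$. Composing (4) with $P$ and applying (3) gives
$$r_\zeta(F_P,G_P)\,\delta F_P+r_\omega(F_P,G_P)\,\delta G_P=0\quad\text{in }K[[x]]^c.\tag{5}$$
Call an arc *good* if, for every family centred at it, both terms of (5) vanish. It suffices to check that one of them does.

### Step 1. Every reachable arc is good

Suppose that $P(t,0)=0$. Then the coefficient of $x^\alpha$ in $F_P$ involves only the Taylor polynomial of $F$ of degree $|\alpha|$, so it lies in $\mathbb C\{t\}$. Hence $\delta F_P=0$, and the zero arc is good.

Now let $\gamma$ be good, and let $P$ be a family centred at $e^{\sigma(t)X}\gamma(t)$. Suppose that the flow of $X$ preserves $z$. The family
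$$Q(t,x,s)=e^{(s-\sigma(t))X}P(t,x),$$
with parameters $(x,s)$, is centred at $\gamma$ and satisfies $F_Q=F_P$. Since $\gamma$ is good,
$$r_\zeta(F_Q,G_Q)\,\delta F_P=0\quad\text{in }K[[x,s]]^c.$$

We may substitute $s=\sigma(t)$ in this identity. Indeed, $\delta F_P$ does not involve $s$, so the coefficient of each $x^\alpha$ is a finite sum of products of elements of $\mathbb C[[t,s]]$ and elements of $K$. It therefore has entries in $\mathbb C[[t,s]][1/t]$, on which the substitution is a ring homomorphism.

Since $Q(t,x,\sigma(t))=P(t,x)$, we obtain $r_\zeta(F_P,G_P)\,\delta F_P=0$. If the flow of $X$ preserves $w$ instead, then $G_Q=G_P$, and the same argument applies to the second term of (5). So moves preserve goodness.

### Step 2. The series $D(z,w')=\det(\partial G'/\partial w')$ is nonzero

The determinant of $\partial\bar f/\partial w$ is a nonzero series on $\mathcal M$, because $J_f\neq0$ and $w$ is part of a coordinate system. In the coordinates $(z,w')$, the matrix
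$$\frac{\partial G}{\partial w'}=\frac{\partial\bar f}{\partial w}\,\frac{\partial w}{\partial w'}$$
therefore has rank $N$. Since $F$ does not depend on $w'$, (4) shows that the rows of $\partial G^*/\partial w'$ are linear combinations of those of $\partial G'/\partial w'$. So the latter matrix has rank $N$.

### Step 3. Conclusion

Let $\Omega$ be the set of $a\in\mathbb C^n$ with $D(ta,x)\ne0$ in $\mathbb C[[t,x]]$. The coefficients of this series are polynomials in $a$, not all zero, so $\Omega$ is open and dense. Take $m$ from Lemma 5. Neither $\Omega$ nor $m$ depends on $\delta$.

Fix $a\in\Omega$ and put $y(t)=f(t^ma)$. In the coordinates $(z,w')$, consider the family $P(t,x)=(t^ma,x)$, for which $F_P=y$. Its centre is reachable by Lemma 5, hence good by Step 1. Thus
$$\Theta_\zeta\big(y,G'(t^ma,x)\big)\,\delta y=0.\tag{6}$$

Choose $\ell$ with $t^\ell\delta y\in\mathbb C[[t]]^n$, and set
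$$S(t,\theta)=t^\ell\,\Theta_\zeta(y,\theta)\,\delta y\in\mathbb C[[t,\theta]]^c.$$
By (6), $S$ vanishes after composition with $(t,x)\mapsto(t,G'(t^ma,x))$. This map has Jacobian determinant $D(t^ma,x)\ne0$, so $S=0$ by Lemma 1. For every $b\in\mathbb C^N$, (1) now gives
$$\delta\big(R(t^ma,t^mb)\big)=\Theta_\zeta(y,t^mb)\,\delta y=t^{-\ell}S(t,t^mb)=0.$$

Since $\delta$ was arbitrary, $R(t^ma,t^mb)$ converges by Lemma 4. Hence $R(ta,tb)$ converges for all $(a,b)\in\Omega\times\mathbb C^N$. By Lemma 2, $R$ converges. ∎

## 5. Two further consequences of the proof

The same argument gives Mir's second theorem [Mi02], together with Sunyé's extension of it to analytic targets [Su, Theorem 1.1]. Recall that $M'$ is *holomorphically nondegenerate* at $0$ if no nonzero germ of a holomorphic vector field at $0$ is tangent to $M'$.

**Corollary.** *If in addition $M'$ is holomorphically nondegenerate at $0$, then $f$ converges.*

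*Proof.* Write $\Theta_\nu(\zeta,\theta)=\sum_\beta q_{\beta,\nu}(\zeta)\theta^\beta$. The gradients of the $q_{\beta,\nu}$ have rank $n$. Otherwise a nonzero holomorphic vector field would kill every $q_{\beta,\nu}$, and so be tangent to $M'$.

Let $\Delta(\zeta)$ be a nonzero $n\times n$ minor of these gradients. By Lemma 1, $\Delta\circ f\neq0$. So in Step 3 we have $\Delta(y)\ne0$ for all $a$ in a dense open subset of $\Omega$. The identity $S=0$ says that $dq_{\beta,\nu}(y)\,\delta y=0$ for all $\beta,\nu$. For those $a$ it follows that $\delta y=0$ for every $\delta$. Lemmas 4 and 2 show that $f$ converges. ∎

**Other dimensions.** Step 1 uses no rank hypothesis on $f$ and no relation between the dimensions. Let $M'\subset\mathbb C^{n'}$ be real-analytic and generic, of CR dimension $N'$, and suppose that $\partial G'/\partial w'$ has rank $N'$. Then Step 3 applies with $D$ a nonzero $N'\times N'$ minor, and $R$ converges. This also recovers [BMR, Theorem 2.6], whose hypothesis is that this rank is already attained on $\{z=0\}$.
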